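\documentclass[11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Free boundary mean curvature flow and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Huisken's theorem on convex hypersurfaces does not extend to mean curvature flow with free boundary in a convex domain of $\R^{n+1}$, $n\ge 2$. The flow preserves convexity only if the domain is a ball: near any non-umbilic boundary point we construct a convex disc which is non-convex at all small positive times. We also construct a smooth uniformly convex domain in which a piece of a round sphere becomes singular without shrinking to a point.
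\end{abstract}

\maketitle

\section{Introduction}

Mean curvature flow with free boundary is the gradient flow of area for hypersurfaces in a container, whose boundaries may slide along the wall. The container is a smooth bounded convex domain $\Omega\subset\R^{n+1}$ with outward unit normal $N$. A solution is a family of hypersurfaces $M_t\subset\ov\Omega$, with unit normal $\nu$ and mean curvature $H$, such that
\begin{equation}\label{mcf}
\begin{split}
\partial_t X&=-H\nu \quad \text{on } M_t,\\
X\in\partial\Omega \ \text{ and } \ \langle \nu,N\rangle&=0 \quad \text{on } \partial M_t .
\end{split}
\end{equation}
For the existence and regularity theory of this flow see \cite{BH, B, E, EHIZ, H2, S1} and the references there.

Huisken \cite{H1} proved that a closed convex hypersurface stays convex under mean curvature flow and shrinks to a round point. Stahl \cite{S2} proved the free boundary version when $\Omega$ is a ball or a half-space: a strictly convex hypersurface stays strictly convex and shrinks to a point of $\partial\Omega$ (see also \cite{E}, and \cite{NV} for a recent extension to higher codimension). For curves, every convex container is allowed, and one need not even assume that the curve is convex. By Langford--Zhu \cite{LZ}, an embedded curve either converges to a chord or shrinks to a boundary point (see also \cite{BS}). The problem of extending Stahl's theorem to non-umbilic walls in higher dimensions was taken up by Hirsch--Li \cite{HL}. They proved it for $n=2$, provided the principal curvatures of $M_0$ exceed a constant which depends on the wall. This leaves the question of whether convexity alone is enough, as it is for Huisken and Stahl. As far as we know, it has not been answered before.

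We show that it is not enough, in any dimension $n\ge2$. Both conclusions of Stahl's theorem can fail, and the first one fails in every container other than a ball.

We first fix the terminology. A \emph{free boundary disc} is a smoothly embedded closed $n$-disc $M\subset\ov\Omega$ with $M\cap\partial\Omega=\partial M$ which meets $\partial\Omega$ orthogonally. It comes with a choice of a component $K$ of $\Omega\setminus M$, the \emph{enclosed region}, and $\nu$ points out of $K$. We write $h=\langle D\nu,\cdot\rangle$ and $A=\langle DN,\cdot\rangle$ for the second fundamental forms of $M$ and $\partial\Omega$. We call $M$ \emph{convex} if $h\ge0$ and \emph{strictly convex} if $h>0$. We call $\Omega$ \emph{uniformly convex} if $A>0$. Three standard facts will be used.

\begin{enumerate}
\item If $M$ is convex then $K$ is a convex set. This is Tietze's theorem, since $K$ is connected and has a local supporting hyperplane at each boundary point.
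\item Along $\partial M$, the vector $N$ is the outward conormal of $M$. Differentiating $\langle\nu,N\rangle=0$ along $\partial M_t$ and in time gives, for $t>0$,
\begin{equation}\label{bdry}
h(N,\tau)=-A(\nu,\tau)\quad\text{for }\tau\in T\partial M_t,\qquad \partial_NH=A(\nu,\nu)H .
\end{equation}
\item By \eqref{bdry} and the equation $\partial_tH=\Delta H+|h|^2H$, the condition $H>0$ is preserved. In that case the enclosed regions $K_t$ decrease in time.
\end{enumerate}

Our first theorem says that convexity can break instantly wherever the wall is not umbilic.

\begin{theorem}\label{thmbreak}
Let $n\ge2$, let $\Omega\subset\R^{n+1}$ be a smooth bounded convex domain, and let $p$ be a non-umbilic point of $\partial\Omega$. Every neighborhood of $p$ contains a free boundary disc $M_0$ with the following properties:
\begin{enumerate}
\item[(i)] $p\in\partial M_0$, and $M_0$ is convex, and strictly convex away from $p$.
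\item[(ii)] There is $t_1>0$ such that the solution $M_t$ of \eqref{mcf} is non-convex for every $t\in(0,t_1]$.
\item[(iii)] There are strictly convex free boundary discs, arbitrarily close to $M_0$ in $C^\infty$, whose flows are non-convex at time $t_1$.
\end{enumerate}
\end{theorem}

A closed totally umbilic hypersurface is a round sphere. Together with Stahl's theorem this gives a characterization of the ball.

\begin{corollary}
Let $n\ge 2$ and let $\Omega\subset\R^{n+1}$ be a smooth bounded convex domain. Every strictly convex free boundary disc stays convex under \eqref{mcf} if and only if $\Omega$ is a ball.
\end{corollary}

One might hope that the flow recovers and still shrinks to a point, at least if the principal curvatures of $M_0$ are well pinched. Our second theorem rules this out.

\begin{theorem}\label{thmpinch}
For every $n\ge2$ there are a smooth bounded uniformly convex domain $\Omega\subset\R^{n+1}$ and a free boundary disc $M_0$ with the following properties:
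\begin{enumerate}
\item[(i)] $M_0$ is strictly convex and is contained in a round sphere.
\item[(ii)] The solution of \eqref{mcf} becomes singular at a finite time $T$.
\item[(iii)] The volume of $K_t$ and the diameter of $M_t$ are bounded below on $[0,T)$ by a positive constant. In particular $M_t$ does not shrink to a point.
\item[(iv)] There are times arbitrarily close to $T$ at which $M_t$ is not convex.
\end{enumerate}
\end{theorem}

Thus the lower bound on the curvature in \cite{HL} cannot be dropped, nor replaced by any pinching condition. The domains in Theorem \ref{thmpinch} are very elongated. We do not decide whether convex discs shrink to points in domains which are $C^2$ close to a ball.

The method comes from the work of Chau--Weinkove \cite{CW} on the Stefan problem. They take initial data which is flat in one direction at the boundary. They expand it in powers of the distance to the boundary, use some of the coefficients to satisfy the compatibility conditions, and use a free one to make the speed bend the flat direction the wrong way. A gluing argument then extends the data. We follow this scheme for Theorem \ref{thmbreak}. The new point is the role of the first identity in \eqref{bdry}. At a non-umbilic point it lets us place the flat direction \emph{obliquely} to $\partial M_0$, and then the free coefficients have enough influence on it. Theorem \ref{thmpinch} uses the same mechanism on a large scale. The disc is long and almost flat, and the wall is shaped so that its middle moves quickly while its two ends hardly move. The conclusion comes from comparing an outer and an inner barrier, as for the dumbbell surfaces in \cite{Ec, Gr}.

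Section \ref{prelim} contains the short time theory and two lemmas. We construct the disc of Theorem \ref{thmbreak} in Section \ref{secdata} and prove that theorem in Section \ref{secbreak}. The domain of Theorem \ref{thmpinch} is built in Section \ref{secdomain}, and its flow is studied in Section \ref{secpinch}.

\section{Preliminaries}\label{prelim}

\subsection{Short time existence and compatibility conditions}

Fix $\alpha\in(0,1)$. We use the following result of Stahl \cite{S1}.

\begin{theorem}\label{thmexist}
For each free boundary disc $M_0$ there is a unique solution of \eqref{mcf} on a maximal interval $[0,T)$, where $0<T\le\infty$. It is smooth for $t>0$ and of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$. If $T<\infty$ then $|h|$ is unbounded as $t\to T$.
\end{theorem}

Since $\Omega$ is convex, the maximum principle shows that each $M_t$ is again a free boundary disc. As usual for quasilinear parabolic problems, on a short time interval the solution depends continuously on $M_0$ in $C^{2+\alpha}$.

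We will need the flow in coordinates near a point $p\in\partial\Omega$. Let $(x,w)\in\R^{n-1}\times\R$ be coordinates on $\partial\Omega$, centered at $p$, whose coordinate vectors are orthonormal at $p$. Extend them to be constant along normal lines, and let $d\ge0$ be the distance to $\partial\Omega$. Put $z=(x,d)\in\R^n$, so that $z_n=d$.

Consider a graph $w=u(z)$ with enclosed region $\{w>u\}$. It meets $\partial\Omega$ orthogonally exactly when
\begin{equation}\label{comp1}
u_n=0\quad\text{on }\{d=0\}.
\end{equation}
Let $G=u(z)-w$. In the tangent frame $E_i=\partial_i+u_i\partial_w$, the form $|\nabla G|\,h$ is the restriction of the Euclidean Hessian of $G$. Its matrix is
\[
\cB[u]=D^2u+\Gamma(z,u,Du),
\]
where $\Gamma$ is a smooth symmetric matrix function built from the Christoffel symbols. So the graph is convex if and only if $\cB[u]\ge0$. Since $\partial_d=-N$ on $\partial\Omega$,
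\begin{equation}\label{gamma}
\Gamma_{in}(0,0,0)=\langle D_{\partial_i}\partial_d,\partial_w\rangle=-A(\partial_i,\partial_w),\qquad i<n.
\end{equation}
The flow becomes
\[
u_t=\cF[u]:=a^{ij}(z,u,Du)\,\cB_{ij}[u]
\]
with the boundary condition \eqref{comp1}. Here $(a^{ij})$ is the inverse of the matrix $(\langle E_i,E_j\rangle)$. If \eqref{comp1} holds, then on $\{d=0\}$ we have $a^{nn}=1$ and $a^{in}=0$ for $i<n$.

We call \eqref{comp1} the \emph{first compatibility condition} for the initial data. Differentiating it in time gives the \emph{second compatibility condition}
\begin{equation}\label{comp2}
\partial_n\cF[u]=0\quad\text{on }\{d=0\}.
\end{equation}
Assume \eqref{comp1}. Then $u_{in}=u_{ijn}=0$ on $\{d=0\}$ for $i,j<n$, and \eqref{comp2} takes the form
\begin{equation}\label{comp2b}
u_{nnn}=\mathcal R(x,u,D_xu,D_x^2u,u_{nn})\quad\text{on }\{d=0\},
\end{equation}
for a smooth function $\mathcal R$ determined by the coordinates.

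\begin{proposition}\label{propreg}
Suppose that near $p\in\partial M_0$ the disc $M_0$ is the graph of a function satisfying \eqref{comp1} and \eqref{comp2}. Then the graph function $u(z,t)$ of $M_t$ is of class $C^{4+\alpha,2+\alpha/2}$ near $(0,0)$, up to $d=0$ and $t=0$.
\end{proposition}

\begin{proof}
By \cite[Theorem IV.5.3]{LSU}, a linear parabolic Neumann problem with coefficients and right hand side in $C^{l,l/2}$ has its solution in $C^{l+2,l/2+1}$, if the initial data is smooth and is compatible to order $[(l+1)/2]$. For $l=1+\alpha$ and $l=2+\alpha$ this means that the initial values of the solution and of its time derivative satisfy the Neumann condition.

Let $\zeta(z)$ be a radial cutoff function. Then $\zeta u$ solves such a problem, with coefficients and right hand side depending smoothly on $(z,u,Du)$. The initial values of $\zeta u$ and $\zeta u_t$ satisfy the Neumann condition by \eqref{comp1} and \eqref{comp2}. Starting from $u\in C^{2+\alpha,1+\alpha/2}$, apply the theorem with $l=1+\alpha$, and then with $l=2+\alpha$ and a smaller cutoff.
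\end{proof}

\subsection{A gluing lemma and a maximum principle}

For $\sigma>0$, choose a smooth even convex function $\theta_\sigma$ with $\theta_\sigma(t)=|t|$ for $|t|\ge\sigma$. The usual regularized maximum is
\[
m_\sigma(a,b)=\tfrac12\big(a+b+\theta_\sigma(a-b)\big).
\]
It lies between $\max(a,b)$ and $\max(a,b)+\sigma$, and it equals $\max(a,b)$ when $|a-b|\ge\sigma$. If $U=m_\sigma(u,v)$, then for a function $\mu$ with values in $[0,1]$,
\begin{equation}\label{regmax}
DU=\mu Du+(1-\mu)Dv,\qquad D^2U\ge\mu D^2u+(1-\mu)D^2v .
\end{equation}

The first lemma plays the role that Ghomi's smoothing argument \cite{G} plays in \cite{CW}. Here we must also keep the boundary condition.

\begin{lemma}\label{lemglue}
Let $u,v$ be smooth near $0$ in $\{d\ge0\}$ and satisfy \eqref{comp1}. Assume that $u,v,Du,Dv$ vanish at $0$, and that
\[
\cB[u]\ge|z|^2I,\qquad \cB[v]>0,\qquad D^2v(0)>D^2u(0).
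\]
Then for every small $\rho>0$ there is a smooth function $U$ satisfying \eqref{comp1}, such that $U=u$ near $0$, $U=v$ for $|z|\ge2\rho$, and $\cB[U]>0$ for $z\neq0$. It can be taken arbitrarily close to $v$ in $C^0$.
\end{lemma}

\begin{proof}
For small $\rho$ we have $c|z|^2\le v-u\le C|z|^2$ and $|Dv-Du|\le C|z|$ on $|z|\le2\rho$. Let $\chi$ be a radial cutoff, equal to $1$ on $|z|\le\rho$ and supported in $|z|<2\rho$. Put $v_\ve=v-\ve\chi$. For small $\ve>0$ we have $\cB[v_\ve]\ge cI$. Here and below the positive constants $c,C$ do not depend on $\ve$ or $\sigma$.

For $0<\sigma\le\ve/2$, set $U=m_\sigma(u,v_\ve)$ on $|z|\le2\rho$, and $U=v$ elsewhere. It satisfies \eqref{comp1} by \eqref{regmax}. It equals $u$ near $0$, and it equals $v_\ve$ for $|z|\ge C\sqrt\ve$.

It remains to check that $\cB[U]>0$ on the set $\{|u-v_\ve|\le\sigma\}$. There $c\sqrt\ve\le|z|\le C\sqrt\ve$, so that
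\[
\cB[u]\ge c\,\ve I,\qquad |U-u|\le2\sigma,\qquad |DU-Du|=(1-\mu)|Dv_\ve-Du|\le C(1-\mu)\sqrt\ve .
\]
Since $\Gamma$ is locally Lipschitz, $\Gamma(z,U,DU)$ differs from $\mu\Gamma(z,u,Du)+(1-\mu)\Gamma(z,v_\ve,Dv_\ve)$ by at most $C\sigma+C(1-\mu)\sqrt\ve$. Hence by \eqref{regmax},
\[
\cB[U]\ge\big(c\mu\ve+(1-\mu)(c-C\sqrt\ve)-C\sigma\big)I .
\]
This is positive if we first take $\ve$ small, and then $\sigma$ much smaller than $\ve$.
\end{proof}

The second lemma is a form of the maximum principle. We write $\tr_\Pi$ for the trace over a hyperplane $\Pi$.

\begin{lemma}\label{lemmax}
Let $M_t$ solve \eqref{mcf} on $[t_0,t_1]$. Let $F(X,t)$ be a smooth function with $F_t\le\tr_\Pi D^2F$ for all hyperplanes $\Pi$, and let $c\in\R$. Assume that $F\le c$ on $M_{t_0}$, and that $\langle DF,N\rangle\le0$ at each point of $\partial M_t$ where $F>c$. Then $F\le c$ on $M_t$ for all $t\in[t_0,t_1]$.
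\end{lemma}

\begin{proof}
The restriction $f$ of $F$ to the flow satisfies $(\partial_t-\Delta)f=F_t-\tr_{TM_t}D^2F\le0$. With $g=(f-c)_+$ we get
\[
\frac{d}{dt}\int_{M_t}g^2\le-\int_{M_t}\big(2|\nabla g|^2+H^2g^2\big)+2\int_{\partial M_t}g\,\langle DF,N\rangle\le0 .
\]
Since $g=0$ at time $t_0$, it vanishes identically.
\end{proof}

\section{Construction of the initial data}\label{secdata}

Let $p\in\partial\Omega$ be a non-umbilic point. There is a unit tangent vector at $p$ which is not an eigenvector of $A$, and we take it to be $\partial_w$. By \eqref{gamma}, after an orthogonal change of the $x$ coordinates we may assume that at $(0,0,0)$,
\begin{equation}\label{defb}
\Gamma_{1n}=b>0,\qquad \Gamma_{in}=0\quad\text{for }1<i<n .
\end{equation}
Our flat direction will be $V=e_1-e_n$. We write
\[
\dot\cB[u]=\frac{d}{d\tau}\Big|_{\tau=0}\cB\big[u+\tau\cF[u]\big],
\]
which is the time derivative of $\cB$ dictated by the equation.

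\begin{proposition}\label{propjet}
There is a smooth function $u$, defined near $0$ in $\{d\ge0\}$, with $u(0)=0$ and $Du(0)=0$, such that:
\begin{enumerate}
\item[(a)] $u$ satisfies the compatibility conditions \eqref{comp1} and \eqref{comp2}.
\item[(b)] $\cB[u]\ge|z|^2I$.
\item[(c)] At $z=0$ we have $\cB[u](V,V)=0$ and $\dot\cB[u](V,V)<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We look for $u$ in the form
\[
u(x,d)=f_0(x)+\frac{d^2}{2}f_2(x)+\frac{d^3}{6}f_3(x)+\frac{d^4}{24}f_4 .
\]
Here $f_0$ is a polynomial with no constant or linear term, $f_2(x)=f_2(0)+\beta x_1$, and $f_4$ is a constant. Then \eqref{comp1} holds. Whatever $f_0$ and $f_2$ are, we define
\[
f_3=\mathcal R(x,f_0,Df_0,D^2f_0,f_2).
\]
By \eqref{comp2b}, this gives (a). We choose the remaining coefficients in order of increasing degree.

\smallskip
\emph{Second order.} We have $u_{in}(0)=0$ for $i<n$, and the other entries of $D^2u(0)$ are free. By \eqref{defb} we can choose them so that
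\[
\cB[u](0)(\xi,\xi)=b(\xi_1+\xi_n)^2+\sum_{1<i<n}\xi_i^2 .
\]
This form is nonnegative and its kernel is spanned by $V$. Let $\lambda(z)$ be the least eigenvalue of $\cB[u](z)$. It is simple at $0$, so it is smooth near $0$, and $\lambda(0)=0$.

\smallskip
\emph{Third order.} Since $|V|^2=2$, at $z=0$ we have
\[
2\,\partial_k\lambda=\partial_k\big(u_{11}-2u_{1n}+u_{nn}+\Gamma(z,u,Du)(V,V)\big).
\]
The number $f_3(0)$ and the first derivatives of $\Gamma(z,u,Du)$ at $0$ depend only on $D^2u(0)$, which is now fixed. So there are fixed constants $c_1,\dots,c_n$ with
\[
2\,\partial_n\lambda(0)=-2\beta+c_n,\qquad
2\,\partial_i\lambda(0)=\partial_i\partial_1^2f_0(0)+\beta\delta_{i1}+c_i\quad(i<n).
\]
Choose $\beta$ so that $\partial_n\lambda(0)=1$. Then choose the cubic part of $f_0$ so that $\partial_i\lambda(0)=0$ for all $i<n$.

\smallskip
\emph{Fourth order along the boundary.} Add $\gamma x_1^2|x|^2$ to $f_0$. This does not affect $\lambda(0)$ or $D\lambda(0)$. It changes $\cB[u](x,0)$ by $\gamma D^2(x_1^2|x|^2)+O(|x|^3)$, and hence it changes $\lambda(x,0)$ by
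\[
\frac\gamma2\,\partial_1^2(x_1^2|x|^2)+O(|x|^3).
\]
Now $\partial_1^2(x_1^2|x|^2)\ge2|x|^2$. So we can fix $\gamma$ so large that $\lambda(x,0)\ge|x|^2$ near $x=0$.

Neither $\lambda(x,0)$ nor $\partial_n\lambda(0)$ depends on $f_4$. Thus for every value of $f_4$, on a small enough half-ball,
\[
\lambda(x,d)\ge|x|^2+\frac d2\ge|z|^2 .
\]
This is (b).

\smallskip
\emph{Fourth order in the normal direction.} Since $a^{nn}=1$ at $z=0$, the term $f_4d^4/24$ changes $\cF[u]$ by $f_4d^2/2+O(|z|^3)$. Moreover $\dot\cB[u]$ is the sum of $D^2(\cF[u])$ and terms which involve only $z$, $u$, $Du$, $\cF[u]$ and $D(\cF[u])$. Therefore
\[
\dot\cB[u](0)(V,V)=f_4+c_0,
\]
where $c_0$ is independent of $f_4$. Taking $f_4<-c_0$ gives (c).
\end{proof}

The hypothesis $b\ne0$ was used to make $V$ oblique. It is the cross term $-2u_{1n}$ which allows us to arrange $\partial_n\lambda(0)>0$, and this inequality is what makes $f_4$ free.

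We now close up the graph of $u$. For small $r>0$, consider the coordinate hemisphere
\[
S_r=\{|z|^2+(w-r)^2=r^2,\ d\ge0\},
\]
enclosing the coordinate half-ball. Its defining function has zero $d$ derivative on $\{d=0\}$, so it is a free boundary disc. After dilation by $1/r$ about $p$ it converges smoothly, as $r\to0$, to a unit hemisphere. Hence it is strictly convex for small $r$.

Near $p$, the disc $S_r$ is the graph of $v=r-\sqrt{r^2-|z|^2}$, and $D^2v(0)=I/r>D^2u(0)$ for small $r$. Let $U$ be given by Lemma \ref{lemglue}, with $\rho$ small compared with $r$. We define $M_0$ by replacing the graph of $v$ in $S_r$ by the graph of $U$. This is a free boundary disc, and it lies in any given neighborhood of $p$ if $r$ is small. It satisfies part (i) of Theorem \ref{thmbreak}, and it coincides near $p$ with the graph of $u$.

\section{Convexity breaking}\label{secbreak}

We now finish the proof of Theorem \ref{thmbreak}. Let $M_t$ be the flow of the disc $M_0$ just constructed, and let $u(z,t)$ be its graph function near $p$. By Proposition \ref{propjet}(a) and Proposition \ref{propreg}, the function
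\[
q(t)=\cB[u(\cdot,t)](0)(V,V)
\]
is $C^1$ up to $t=0$. By Proposition \ref{propjet}(c) we have $q(0)=0$ and $q'(0)<0$. So there is $t_1>0$ with $q<0$ on $(0,t_1]$. At each of these times $M_t$ has a negative principal curvature, which proves (ii).

For (iii), let $\zeta$ be a radial cutoff with small support, equal to $1$ near $0$. For $\tau>0$, replace $U$ by $U_\tau=U+\tau\zeta|z|^2$, which still satisfies \eqref{comp1}. Where $\zeta=1$ we have
\[
\cB[U_\tau]=\cB[U]+2\tau I+O(\tau|z|).
\]
This is positive definite on a fixed neighborhood of $0$. Outside that neighborhood $M_0$ is strictly convex, and this persists for small $\tau$. So the new discs are strictly convex for small $\tau$, and they converge smoothly to $M_0$ as $\tau\to0$. Decrease $t_1$ if necessary, so that continuous dependence holds on $[0,t_1]$. Since $q(t_1)<0$, the flows of the new discs are non-convex at time $t_1$ for small $\tau$. This proves Theorem \ref{thmbreak}.

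\section{Construction of the domain}\label{secdomain}

We turn to Theorem \ref{thmpinch}. Write points of $\R^{n+1}$ as $X=(x,y,s)\in\R\times\R^{n-1}\times\R$, and think of $s$ as the height.

\subsection{A model with edges}

Let $\ell\ge12$ and $R\ge20\ell^2$ be constants, to be fixed below. Put $O=(0,0,-R)$. Let $B$ be the open ball of radius $R$ about $O$, and let $\Sigma=\partial B$. Define the convex set
\[
P=\{P_1<0,\ P_2<0\},\qquad P_1=|y|-s-2,\qquad P_2=|y|+\frac{|x|}{\ell}-3-\frac{3s}{R}.
\]
The initial disc will be close to $\Sigma\cap P$, which is almost horizontal. Near $x=0$ the wall just below this disc is the slanted surface $P_1=0$. Near $x=\pm2\ell$ it is the almost vertical surface $P_2=0$.

From the definitions and $R\ge20\ell^2$ we get
\begin{equation}\label{size}
|x|\le3\ell,\quad |y|\le2,\quad -2\le s\le0\quad\text{on }\ov P\cap\ov B,\qquad\qquad \ov P\cap\{s\le-1/4\}\subset B .
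\end{equation}
Let $p_\pm=(\pm2\ell,0,-1)$. The closed balls of radius $1/4$ about $p_\pm$ lie in $P\cap B$.

Every outward normal of $P$ at a boundary point with $x\ge0$, other than points where $x=0$ and $P_2=0$, is a nonnegative combination of vectors
\begin{equation}\label{normals}
N_1=(0,e,-1)\quad(\text{if }P_1=0),\qquad N_2=(1/\ell,e,-3/R)\quad(\text{if }P_2=0),
\end{equation}
where $|e|\le1$ and $\langle e,y\rangle=|y|$. The case $x\le 0$ is symmetric.

We use two barrier functions. Fix a smooth nonincreasing function $\Psi(s)$ which equals $1$ for $s\le-1/2$, vanishes exactly for $s\ge-1/4$, and is convex near $-1/4$. There is $\kappa>0$ with $\Psi''\ge-\kappa\Psi$. For a small constant $\delta>0$, set
\[
\begin{split}
F_0&=|y|^2+(s+3)^2-\frac{64x^2}{\ell^2}+t,\\
F_\pm&=e^{-\kappa t}\Psi(s)-\delta\big(|y|^2+(s+1)^2+2nt\big)-\frac{16}{\ell^2}\big((x\mp2\ell)^2+2t\big).
\end{split}
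\]
The function $F_0$ is a hyperboloid barrier as in \cite{Ec}. We will need boundary inequalities on the following compact subsets of $B$:
\[
Z_0=\ov P\cap\{|x|\le\ell/2,\ |X-O|^2\le R^2-2n\},\qquad Z_\pm=\ov P\cap\{|x\mp2\ell|\le\ell/4,\ s\le-1/4\}.
\]

\begin{proposition}\label{propbar}
The constants $\delta,\ell,R$ can be chosen so that the following hold for $0\le t\le15$ and $i\in\{0,+,-\}$:
\begin{enumerate}
\item[(a)] $\partial_tF_i\le\tr_\Pi D^2F_i$ for every hyperplane $\Pi$.
\item[(b)] $\langle DF_i,N\rangle<0$ for every outward normal $N$ of $P$ at a point of $\partial P\cap Z_i$.
\item[(c)] $F_\pm>0$ on the ball $B_{1/4}(p_\pm)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\delta$, then $\ell\ge12$, and then $R\ge20\ell^2$, so that
\[
\delta(1+30n)\le\frac{e^{-15\kappa}}3,\qquad \frac{481}{\ell^2}\le\frac{e^{-15\kappa}}3,\qquad \frac8{\ell^2}\le\frac\delta3,\qquad \frac3R\big(\max|\Psi'|+2\delta\big)\le\frac\delta3 .
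\]
By symmetry it suffices to treat $F_0$ and $F_+$.

For (a), we have $\tr_\Pi D^2F_0\ge2(n-1)-128/\ell^2\ge1$. Next, let $\vartheta\in[0,1]$ be the squared length of the projection of $\partial_s$ onto $\Pi$. Then
\[
\partial_tF_+-\tr_\Pi D^2F_+\le-e^{-\kappa t}\big(\kappa\Psi+\vartheta\Psi''\big)\le0 .
\]

For (b), note that $P_2\le-1/2+6/R<0$ on $Z_0$. So only $N_1$ occurs on $\partial P\cap Z_0$, and there
\[
\langle DF_0,N_1\rangle=2\big(|y|-s-3\big)=-2 .
\]
On $Z_+$ we have $|y|\le5/4$. If $P_1=0$ at a point of $Z_+$, then $s\le-3/4$. Hence $\Psi'(s)=0$ and
\[
\langle DF_+,N_1\rangle=-2\delta\big(|y|-s-1\big)=-2\delta .
\]
If $P_2=0$ at a point of $Z_+$, then $|y|\ge3/4-6/R\ge1/2$. Hence
\[
\langle DF_+,N_2\rangle\le\frac8{\ell^2}-2\delta|y|+\frac3R\big(\max|\Psi'|+2\delta\big)\le-\frac\delta3 .
\]
By \eqref{normals} this proves (b).

For (c), we have $\Psi=1$ on $B_{1/4}(p_+)$. So $F_+\ge e^{-15\kappa}-\delta(1+30n)-481/\ell^2>0$ there.
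\end{proof}

\subsection{Smoothing the model}

We now replace $P$ by a smooth uniformly convex domain which meets $\Sigma$ orthogonally. We write $q_\pm=(\pm2\ell,0,1/2)$.

\begin{proposition}\label{propdomain}
There is a smooth bounded uniformly convex domain $\Omega\subset P$ such that:
\begin{enumerate}
\item[(a)] $M_0=\Sigma\cap\ov\Omega$ is a free boundary disc, with enclosed region $K_0=\Omega\cap B$.
\item[(b)] $\langle X-O,N\rangle\le0$ on $\partial\Omega\cap\ov B$.
\item[(c)] $\langle DF_i,N\rangle<0$ on $\partial\Omega\cap Z_i$, for $0\le t\le15$ and $i\in\{0,+,-\}$.
\item[(d)] $\Omega$ contains the points $q_\pm$ and the balls $B_{1/4}(p_\pm)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the open cone with vertex $O$ over $P\cap B$. It is convex because $P\cap B$ is convex. On each ray from $O$ the functions $P_1$ and $P_2$ are affine, and they are nonnegative at $O$. So once such a ray enters $P$ it stays in $P$. In particular $\Sigma\cap\mathcal C\subset P$. Put
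\[
Q=P\cap\{s<1\},\qquad \Omega^*=Q\cap\mathcal C .
\]
Then $\Omega^*$ is a bounded convex domain and $\Omega^*\cap B=P\cap B$. It contains $q_\pm$ and the closed balls of radius $1/4$ about $p_\pm$.

Choose a smooth function $g(x,y)$ with $D^2g>0$, such that $\{g\le0\}$ is a compact subset of the section $\mathcal C\cap\{s=0\}$ which nearly fills it. For $s>-R$ define
\[
\phi(X)=\Big(1+\frac sR\Big)\,g\Big(\frac{(x,y)}{1+s/R}\Big).
\]
This function is homogeneous of degree one about $O$. Its Hessian is nonnegative, with kernel spanned by $X-O$. The set $M_0=\Sigma\cap\{\phi\le0\}$ is the radial projection of $\{g\le0\}$, so it is a smooth closed disc. It lies in $\Sigma\cap\mathcal C\subset Q$.

Next choose a smooth function $\psi$ on $\R^{n+1}$ with $D^2\psi>0$, such that $\{\psi\le0\}$ is a compact subset of $Q$ which nearly fills it, and $\psi<0$ on $M_0$. Set
\[
\phi_\ve=\phi+\ve\big(|X-O|-R\big)^2 .
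\]
The added term has second derivative $2\ve$ in the radial direction, which is the kernel of $D^2\phi$. Hence $D^2\phi_\ve>0$ on $\ov Q$ for small $\ve>0$. We define
\[
\Omega=\{X\in Q:\ m_\ve(\phi_\ve,\psi)<0\}.
\]
By \eqref{regmax} the defining function has positive definite Hessian, and $\ov\Omega\subset Q$. So $\Omega$ is smooth and uniformly convex. Also $\ov\Omega\subset\{\phi\le0\}$.

Take $\ve$ so small that $\psi<-2\ve$ on $M_0$. Then the defining function is negative on $M_0\setminus\partial M_0$, and it equals $\phi_\ve$ near $\partial M_0$. Thus $\Sigma\cap\ov\Omega=M_0$ and $M_0\cap\partial\Omega=\partial M_0$. On $\partial M_0$ the normal $N$ is parallel to $D\phi$, and $\langle D\phi,X-O\rangle=\phi=0$. This proves (a).

If $X\in\partial\Omega\cap B$, the ray from $O$ through $X$ meets $M_0$ at a point $X'$ beyond $X$. By convexity $\langle X'-X,N\rangle\le0$. On $\partial M_0$ equality holds in (b) by (a). This proves (b).

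Finally, by improving the choices of $g$, $\psi$ and $\ve$, we obtain a sequence of such domains $\Omega_j$ which converges to $\Omega^*$ in the Hausdorff distance. Then (d) holds for large $j$. Suppose that (c) failed for infinitely many $j$, at points $X_j$ with normals $N_j$ and at times $t_j$. Along a subsequence, $X_j$ converges to a point $X\in\partial\Omega^*\cap Z_i$, and $N_j$ converges to an outward normal of $\Omega^*$ at $X$. Since $Z_i\subset B$, the sets $\Omega^*$ and $P$ agree near $X$. This contradicts Proposition \ref{propbar}(b). So we may take $\Omega=\Omega_j$ with $j$ large.
\end{proof}

\section{A singularity before extinction}\label{secpinch}

In this section we prove Theorem \ref{thmpinch}. Let $\Omega$ and $M_0$ be as in Proposition \ref{propdomain}, and let $M_t$, $0\le t<T$, be the maximal solution. All principal curvatures of $M_0$ equal $1/R$, so (i) holds. In particular $H>0$ along the flow, and $M_t\subset\ov K_0\subset\ov P\cap\ov B$.

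\subsection{The ends survive}

Let $t<T$ and $t\le15$. By \eqref{size}, $M_0$ lies in $\{s>-1/4\}$. So $F_\pm\le0$ on $M_0$ at time zero. A point of $\ov P$ where $F_\pm>0$ has $s<-1/4$ and $|x\mp2\ell|<\ell/4$, so it lies in $Z_\pm$. By Propositions \ref{propbar}(a) and \ref{propdomain}(c), Lemma \ref{lemmax} applies and gives $F_\pm\le0$ on $M_t$.

By Proposition \ref{propbar}(c), the flow therefore does not meet the balls $B_{1/4}(p_\pm)$ up to time $t$. These balls lie in $K_0$, and so
\begin{equation}\label{balls}
B_{1/4}(p_\pm)\subset K_t .
\end{equation}
On the other hand $q_\pm\notin K_t$, because $K_t\subset B$. Hence $M_t$ crosses both of the vertical segments from $p_\pm$ to $q_\pm$. Since $M_t$ is connected,
\begin{equation}\label{cross}
M_t\text{ meets each of the hyperplanes }\{x=-2\ell\},\ \{x=0\},\ \{x=2\ell\}.
\end{equation}

\subsection{The middle does not}

Suppose that $T>15$. First apply Lemma \ref{lemmax} to $F=|X-O|^2+2nt$, using Proposition \ref{propdomain}(b). This gives
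\begin{equation}\label{inside}
|X-O|^2\le R^2-2n\quad\text{on }M_t,\qquad 1\le t\le15 .
\end{equation}
By \eqref{size} we have $1\le|y|^2+(s+3)^2\le13$ on $M_t$. So $F_0\le14$ on $M_1$.

If $F_0>14$ at a point of $M_t$ with $1\le t\le15$, then $64x^2/\ell^2<14$, so that $|x|<\ell/2$. By \eqref{inside} this point lies in $Z_0$. Hence Lemma \ref{lemmax} applies to $F_0$ on the interval $[1,15]$, and it gives $F_0\le14$ on $M_{15}$.

But at a point of $M_{15}$ with $x=0$ we would have $F_0\ge1+15$. So $M_{15}$ does not meet $\{x=0\}$, which contradicts \eqref{cross}.

We conclude that $T\le15$, and (ii) follows from Theorem \ref{thmexist}. It also follows that \eqref{balls} and \eqref{cross} hold on all of $[0,T)$, which proves (iii).

\subsection{Loss of convexity}

For (iv) we use an estimate of the type introduced by Tso \cite{T}. Suppose that $M_t$ is convex for all $t\in[t_*,T)$, where $t_*>0$. Then $K_t$ is convex, and by \eqref{balls} the function
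\[
v=\langle X-p_+,\nu\rangle-\frac18
\]
satisfies $1/8\le v\le C$. Here and below $C$ and $c$ are positive constants independent of $t$. Standard computations give
\[
(\partial_t-\Delta)v=|h|^2\Big(v+\frac18\Big)-2H,\qquad |\nabla v|\le C|h| .
\]
On $\partial M_t$ we have $\langle X-p_+,N\rangle\ge1/4$. Let $\tau$ be the projection of $X-p_+$ onto $T\partial M_t$. By \eqref{bdry},
\[
\partial_Nv=\langle X-p_+,N\rangle\,h(N,N)-A(\nu,\tau)\ge-C .
\]
Using \eqref{bdry} again, we can fix $\Lambda$ so large that
\[
W=\log H-\log v-\Lambda|X-p_+|^2
\]
satisfies $\partial_NW<0$ on $\partial M_t$.

Fix $t'<T$, and consider a maximum point of $W$ over the times $[t_*,t']$. It does not lie on the boundary $\partial M_t$. If it occurs after time $t_*$, then $\nabla\log H=\nabla\log v+\Lambda\nabla|X-p_+|^2$ at this point, and so
\[
0\le(\partial_t-\Delta)W=-\frac{|h|^2}{8v}+\frac{2H}{v}+|\nabla\log H|^2-|\nabla\log v|^2+2n\Lambda\le-c|h|^2+C|h|+C .
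\]
Thus $|h|\le C$ at this point. In either case $W\le C$ on $[t_*,t']$, with $C$ independent of $t'$. Hence $H$ is bounded on $[t_*,T)$. By convexity $|h|\le H$, and this contradicts Theorem \ref{thmexist}. So (iv) holds, and Theorem \ref{thmpinch} is proved.

\begin{thebibliography}{99}

\bibitem{BH} Y. Bao and R. Haslhofer, \emph{Free boundary flow through cylindrical singularities}, preprint, arXiv:2606.17353.

\bibitem{BS} Y. Bao and L. Sarnataro, \emph{On the Gage--Hamilton--Grayson theorem for free boundary curves}, preprint, arXiv:2610.09557.

\bibitem{B} J. A. Buckland, \emph{Mean curvature flow with free boundary on smooth hypersurfaces}, J. Reine Angew. Math. 586 (2005), 71--90.

\bibitem{CW} A. Chau and B. Weinkove, \emph{The Stefan problem and concavity}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{Ec} K. Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, Boston, 2004.

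\bibitem{E} N. Edelen, \emph{Convexity estimates for mean curvature flow with free boundary}, Adv. Math. 294 (2016), 1--36.

\bibitem{EHIZ} N. Edelen, R. Haslhofer, M. N. Ivaki and J. J. Zhu, \emph{Mean convex mean curvature flow with free boundary}, Comm. Pure Appl. Math. 75 (2022), 767--817.

\bibitem{G} M. Ghomi, \emph{The problem of optimal smoothing for convex functions}, Proc. Amer. Math. Soc. 130 (2002), 2255--2259.

\bibitem{Gr} M. A. Grayson, \emph{A short note on the evolution of a surface by its mean curvature}, Duke Math. J. 58 (1989), 555--558.

\bibitem{HL} S. Hirsch and M. M.-C. Li, \emph{Contracting convex surfaces by mean curvature flow with free boundary on convex barriers}, arXiv:2001.01111.

\bibitem{H1} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. 20 (1984), 237--266.

\bibitem{H2} G. Huisken, \emph{Non-parametric mean curvature evolution with boundary conditions}, J. Differential Equations 77 (1989), 369--378.

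\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, Transl. Math. Monogr. 23, Amer. Math. Soc., Providence, 1968.

\bibitem{LZ} M. Langford and J. J. Zhu, \emph{A distance comparison principle for curve shortening flow with free boundary}, arXiv:2302.14258.

\bibitem{NV} H. T. Nguyen and A. A. Vogiatzi, \emph{Quadratic convexity for closed and free boundary high codimension mean curvature flow}, preprint, arXiv:2611.24246.

\bibitem{S1} A. Stahl, \emph{Regularity estimates for solutions to the mean curvature flow with a Neumann boundary condition}, Calc. Var. Partial Differential Equations 4 (1996), 385--407.

\bibitem{S2} A. Stahl, \emph{Convergence of solutions to the mean curvature flow with a Neumann boundary condition}, Calc. Var. Partial Differential Equations 4 (1996), 421--441.

\bibitem{T} K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. 38 (1985), 867--882.

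\end{thebibliography}

\end{document}
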